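\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\mso}{\mathfrak{so}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

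\begin{document}

\title{Principal subspaces, arc spaces and Nahm sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical freeness of the Feigin--Stoyanovsky principal subspaces.
We prove two conjectures of Li and Milas: the principal subspaces of
$L_{-1/2}(\msp_6)$ and of $L_{-5/2}(F_4)$ are classically free. We also prove
classical freeness at level one for all orthogonal Lie algebras, including the
case of $\mso_8$ left open by the same authors. In type $F_4$ we identify the
$C_2$-algebra with the coordinate ring of a projection of the minimal nilpotent
orbit and show that the arc space of this variety is reduced. The main tool is a
criterion for a Gr\"obner degeneration to stay flat on arc spaces.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\g$ be a complex simple Lie algebra, let $\fn$ be the span of its positive
root vectors and let $L_k(\g)$ be the simple affine vertex algebra of level $k$.
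The principal subspace \cite{FS} is the vertex subalgebra
\[
W=W_k(\g)=\mathrm U(\fn\otimes t^{-1}\bC[t^{-1}])\vac\subset L_k(\g).
\]
Let $R_W=W/C_2(W)$ be its $C_2$-algebra and let $JR_W$ be the arc algebra of
$R_W$. There is a canonical surjection $JR_W\to\gr W$ onto the associated graded
algebra of the Li filtration \cite{Li1}. Following \cite{vEH}, one calls $W$
classically free if this map is an isomorphism or, equivalently, if the
characters $\ch JR_W$ and $\ch W$ coincide (see \cite{Ka} for a survey of the
known examples).

Li and Milas \cite{LM1} proved that $W_1(\msl_n)$ and $W_1(\mso_5)$ are
classically free. For $\mso_8$ they gave evidence and left the problem open.
Our first result covers all the orthogonal algebras.

\begin{thm}\label{thmSO}
The principal subspace $W_1(\mso_N)$ is classically free for all $N\ge5$.
\end{thm}

The nonintegral admissible levels are studied in \cite{LM2}. At such a level $W$
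differs from the universal principal subspace only for denominator two in types
$B$, $C$, $F_4$ and for denominator three in type $G_2$. It is shown in
\cite{LM2} that $W_{-1/2}(\msp_4)$ and $W_{-5/3}(G_2)$ are classically free and
that $W_{-1/2}(\msp_{2n})$ is not for $n\ge4$. Classical freeness of
$W_{-1/2}(\msp_6)$ and of $W_{-5/2}(F_4)$ is conjectured there. We confirm both
conjectures.

\begin{thm}\label{thmSP}
The principal subspace $W_{-1/2}(\msp_6)$ is classically free.
\end{thm}

\begin{thm}\label{thmF}
The principal subspace $W_{-5/2}(F_4)$ is classically free. Its $C_2$-algebra is
the coordinate ring of the closure $Y\subset\fn^*$ of the projection of the
minimal nilpotent orbit. The ideal of $Y$ is generated by fifteen quadrics and
three cubics, and the arc space of $Y$ is reduced.
\end{thm}

As in \cite{LM1}, we bound $\ch JR_W$ from above by passing to a monomial ideal.
For the edge ideal of a graph $\Gamma$ the bound is a Nahm sum $Z_\Gamma$, and
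the problem is to find a degeneration for which the bound is sharp. In the first
two theorems we check sharpness by $q$-series identities. In type $F_4$ we have
no character formula to compare with, and we use the following criterion instead.

\begin{thm}\label{crit}
Let $R=\bC[x_v,\ v\in V]/I$ be a positively graded algebra. Assume that an
initial ideal of $I$ is the edge ideal of a graph $\Gamma$ on $V$ without loops.
Assume also that for each triangle $uvw$ of $\Gamma$ the monomial $x_ux_vx_w$ is
the initial form of an element of $I$ whose partial derivatives all belong to
$I$. Then $\ch JR=Z_\Gamma$, and $x_v$ is not a zero divisor in $JR$ for each
isolated vertex $v$.
\end{thm}

Gr\"obner degenerations were applied to the arc spaces of toric varieties in
\cite{DFMM}. The condition on triangles is similar to the condition on odd cycles
in the study of secant ideals \cite{SS}.

We mention two questions that we do not address. The first one concerns the
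levels $k\ge2$ for $\mso_N$, where the relations are no longer quadratic. The
second one concerns the higher admissible levels with denominator two in types
$C_3$ and $F_4$.

The plan of the paper is the following. Section \ref{comb} contains the
identities between Nahm sums. In Section \ref{alg} we collect the basic facts on
arc algebras and prove Theorems \ref{thmSO} and \ref{thmSP}. In Section
\ref{geom} we study the variety $Y$ and prove Theorem \ref{thmF}. Appendix
\ref{app} contains the proof of Theorem \ref{crit}.

\section{Combinatorics}\label{comb}
The goal of this section is to evaluate the Nahm sums which serve as the upper
bounds in Section \ref{alg}.

Let $V$ be a finite set whose elements have degrees $d_v$, and let $G$ be a
symmetric integer matrix indexed by $V$. We set $(q)_n=(1-q)\cdots(1-q^n)$ and
\[
Z_G=\sum_{{\bf n}\in\bZ_{\ge0}^V}\frac{q^{Q({\bf n})}}{\prod_v(q)_{n_v}},\qquad
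Q({\bf n})=\sum_v\Bigl(d_vn_v+G_{vv}\binom{n_v}2\Bigr)+\sum_{u<v}G_{uv}n_un_v
\]
(for any order on $V$). The degrees are equal to one unless specified otherwise.
A graph $\Gamma$ on $V$ defines the matrix with $G_{uv}=1$ for an edge,
$G_{vv}=2$ for a loop and zeros elsewhere. We denote its Nahm sum by $Z_\Gamma$.

\subsection{Linking}
We use the linking operation of \cite{EKL} (see also \cite{DFKR}). To link two
elements $a\ne b$ of $V$, one adds a new element $c$ with
\[
G_{cv}=G_{av}+G_{bv}\ (v\in V),\quad G_{cc}=G_{aa}+G_{bb}+2G_{ab},\quad
d_c=d_a+d_b+G_{ab},
\]
and after that increases $G_{ab}$ by one.

\begin{lem}\label{link}
Linking does not change the Nahm sum.
\end{lem}
\begin{proof}
Substitute the classical identity
\[
\frac1{(q)_{n_a}(q)_{n_b}}=\sum_{n_c}
\frac{q^{(n_a-n_c)(n_b-n_c)}}{(q)_{n_a-n_c}(q)_{n_b-n_c}(q)_{n_c}}
\]
into $Z_G$ and take $n_a-n_c$, $n_b-n_c$, $n_c$ as the summation variables.
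\end{proof}

\subsection{The orthogonal sums}
Let $N\ge5$, $n=\lfloor N/2\rfloor$ and $\bar a=N+1-a$. For odd $N$ we write
$o=n+1$, so $\bar o=o$. The positive roots of $\mso_N$ are labeled by the pairs
$(a,b)$ with $1\le a<b<\bar a$. The pairs with a fixed $a$ form the $a$-th row.

\begin{dfn}
Two roots are compatible if they are nested, i.e.\ equal to $(a,b)$, $(a',b')$
with $a<a'<b'<b$, or if they are equal to $(j,c)$, $(c-1,\bar c)$ with
$j<c\le\bar c$. The graph $\Gamma_N$ joins the roots that are not compatible.
\end{dfn}

Each root carries a loop, except for the root $x=(n,o)$ when $N$ is odd.

\begin{example}
For $N=6$ the compatible pairs are $\{14,23\}$, $\{15,23\}$, $\{15,24\}$, which
are nested, and $\{12,15\}$, $\{13,24\}$, $\{23,24\}$.
\end{example}

For even $N$ let $G_N$ be the matrix of $\Gamma_N$. For odd $N$ we start with the
matrix of $\Gamma_N$, add an element $y$ of degree two and put
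\begin{equation}\label{xy}
G_{xx}=G_{xy}=2,\qquad G_{yy}=4.
\end{equation}
We complete the definition of $G_N$ by $G_{yv}=1$ for $v=(j,o)$, $j<n$, and by
$G_{yv}=2G_{xv}$ for the remaining roots $v$.

For even $N$ let $K_N$ be the Cartan matrix of type $D_n$. For odd $N$ let $K_N$
be indexed by $\al_1,\dots,\al_{n-1},x,y$. It is the Cartan matrix of type
$A_{n-1}$ on the elements $\al_i$, it is given by \eqref{xy} on $x,y$, the
entries of $\al_{n-1}$ with $x$ and $y$ are $-1$ and $-2$, and the other entries
vanish. The known character formulas (\cite{CLM} for even $N$, \cite{Bu} for odd
$N$) read
\begin{equation}\label{known}
\ch W_1(\mso_N)=Z_{K_N}.
\end{equation}

\begin{prop}\label{sosum}
One has $Z_{K_N}=Z_{G_N}$.
\end{prop}
\begin{proof}
For $1\le i\le n-1$ let $G^{(i)}$ be the matrix indexed by
$\al_1,\dots,\al_{i-1}$, by the roots in the rows $i,i+1,\dots$ and, for odd $N$,
by $y$. It is the Cartan matrix of type $A_{i-1}$ on the elements $\al_j$ and it
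coincides with $G_N$ on the other elements. The entries of $\al_{i-1}$ with the
$i$-th row are $-1$, and the other mixed entries are zero. Since $G^{(1)}=G_N$,
it suffices to prove $Z_{K_N}=Z_{G^{(i)}}$ by descending induction on $i$.

For even $N$ one has $K_N=G^{(n-1)}$. For odd $N$ we link $\al=\al_{n-1}$ with
$y$, then with $x$, then with $y$ again, and denote the new elements by
$\theta,s,e$. In the order $\al,x,y,\theta,s,e$ we obtain the degrees
$1,1,2,1,1,2$ and the matrix
\[
\begin{pmatrix}
2&0&0&0&1&1\\ 0&2&2&1&1&2\\ 0&2&4&2&1&3\\
0&1&2&2&1&2\\ 1&1&1&1&2&2\\ 1&2&3&2&2&4
\end{pmatrix}.
\]
If $n>2$, then $\al_{n-2}$ has entry $-1$ with $\al,\theta,s,e$. The same data
are obtained from $G^{(n-1)}$ by linking $s$ with $x$, where $\al=(n-1,\bar n)$,
$s=(n-1,o)$ and $\theta=(n-1,n)$. So Lemma \ref{link} gives the base of the
induction. (For $N=5$ this is an identity of \cite{LM1}.)

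We now pass from $G^{(i)}$ to $G^{(i-1)}$. Let $\al=\al_{i-1}$, $r_b=(i,b)$,
$b_-=i+1$ and $b_+=\overline{i+1}$. The entry of $r_{b_-}$ with $r_{b_+}$ is
zero, and the other off-diagonal entries inside the $i$-th row are equal to one.
Let $v$ stand for $y$ or for a root from a row below the $i$-th; then
$G_{r_{b_+}v}=0$. We perform the following steps:
\begin{itemize}
\item link $\al$ with $r_{b_+}$, and call the new element $s_{b_+}$;
\item link $s_{b_+}$ with $r_{b_-}$, and call the new element $\theta$;
\item for $b=b_+-1,\dots,b_-$ link $\al$ with $r_b$, and call the new element $s_b$.
\end{itemize}
Each time the linked entry is $-1$, so all the new elements have degree one and
diagonal entry two. Adding the rows of the matrix, one finds
\begin{gather*}
G_{\al r_b}=G_{\al\theta}=0,\qquad
G_{\al s_b}=G_{\theta r_b}=G_{\theta s_b}=1,\qquad G_{s_bs_{b'}}=1\ (b\ne b'),\\
G_{\al v}=0,\qquad G_{s_bv}=G_{r_bv},\qquad G_{\theta v}=G_{r_{b_-}v}.
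\end{gather*}
The entry $G_{s_br_{b'}}$ is zero if $b'<b$ or $(b,b')=(b_-,b_+)$, and is one
otherwise. If $i>2$, then all the new elements have entry $-1$ with $\al_{i-2}$.
This is the matrix $G^{(i-1)}$ with $\al=(i-1,\bar i)$, $s_b=(i-1,b)$ and
$\theta=(i-1,i)$.
\end{proof}

\subsection{The symplectic sum}
Let $\Gamma_{sp}$ be the graph with the vertices $x,y,z,r,a_1,a_2,p_1,p_2$ of
degree one and a vertex $h$ of degree two. It has the edges
\begin{equation}\label{spedges}
xy,\quad xr,\quad yr,\quad zr,\quad xp_2,\quad yp_1,\quad xa_2,\quad ya_1,\quad a_1p_2,
\end{equation}
and $h$ is joined with all the vertices, including itself. Let
$H_n(u,v)=\sum_j\qb nj u^jv^{n-j}$ be the Rogers--Szeg\H o polynomial, where the
brackets denote the $q$-binomial coefficients.

\begin{lem}\label{spsum}
One has
\[
Z_{\Gamma_{sp}}=\sum_{s,m,k,l\ge0}
\frac{q^{s+m+k+l+sm}\,H_{2s+k+l}(1,1)}{(q)_s(q)_m(q)_k(q)_l}.
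\]
\end{lem}
\begin{proof}
Put $s=n_x+n_y+n_z+n_h$, $i=n_x+n_h$, $j=n_y+n_h$, $m=n_r$, $k=n_{a_1}+n_{a_2}$
and $l=n_{p_1}+n_{p_2}$. Then $Q({\bf n})$ is equal to
\[
s+m+k+l+sm+ij+n_hn_z+n_{a_1}n_{p_2}+j(n_{a_1}+n_{p_1})+i(n_{a_2}+n_{p_2}).
\]
We fix $s,m,k,l,i,j$ and apply the $q$-Vandermonde identity twice. This gives the
desired sum with $H_{2s+k+l}(1,1)$ replaced by
\begin{equation}\label{RS}
\sum_{i,j}q^{ij}\qb si\qb sj H_{k+l}(q^j,q^i).
\end{equation}
Let $T_u$, $T_v$ be the substitutions $u\mapsto qu$, $v\mapsto qv$. By the
$q$-Pascal rules, each of the operators $u+vT_u$ and $v+uT_v$ sends $H_n$ to
$H_{n+1}$. By the $q$-binomial theorem, \eqref{RS} is the value of
$(u+vT_u)^s(v+uT_v)^sH_{k+l}$ at $u=v=1$.
\end{proof}

\section{Algebra}\label{alg}
Here we relate the Nahm sums to arc algebras and treat the two cases that admit a
realization by free fields \cite{FF}.

\subsection{Arc algebras}
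Let $S=\bC[x_v,\ v\in V]$ with $\deg x_v=d_v>0$, let $I\subset S$ be a
homogeneous ideal and let $R=S/I$. The algebra $JS$ is the polynomial ring in the
variables $\pa^rx_v$ of degree $d_v+r$, and $JR$ is its quotient by all the
derivatives of $I$. We write $\ch$ for the Hilbert series; inequalities between
series are coefficientwise.

We fix real weights $\om(x_v)$ and give the same weights to the derivatives. The
initial form of a polynomial is the sum of its terms of maximal weight, and
$\ini I$ is the ideal of initial forms. The derivatives of $\ini I$ are initial
forms of the derivatives of $I$. Hence
\begin{equation}\label{semi}
\ch JR\le\ch J(S/M)\quad\text{for each monomial ideal } M\subset\ini I.
\end{equation}

We recall the functional model of \cite{FS}. Let $x_v(z)=e^{z\pa}x_v$. A linear
form $\varphi$ in the graded dual of the component of $JS$ of multidegree
${\bf n}$ is identified with the polynomial
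$\varphi(\prod_v\prod_{i\le n_v}x_v(z_{v,i}))$. We call $v$ the color of
$z_{v,i}$. One obtains all the polynomials that are symmetric in each color. The
dual of $J(S/M)$ consists of the polynomials that vanish whenever a set of
variables whose colors form a generator of $M$ coincide. For the edge ideal of a
graph this means divisibility by a product of differences, so (see also
\cite{Li2})
\begin{equation}\label{graph}
\ch J\bigl(S/(x_ux_v,\ uv\in\Gamma)\bigr)=Z_\Gamma.
\end{equation}

\begin{lem}\label{dom}
Let $R$ be a finitely generated domain.

(a) If $x\in R$ is not a zero divisor in $JR$ and $R[x^{-1}]$ is smooth, then
$JR$ is a domain.

(b) If $JR$ is a domain and $X\to\Spec R$ is a dominant morphism from an
irreducible affine variety, then the map $JR\to(J\bC[X])_{\rm red}$ is injective.
\end{lem}
\begin{proof}
In (a) the algebra $JR$ embeds into $(JR)[x^{-1}]=J(R[x^{-1}])$, which is a
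domain. In (b), by generic smoothness, there is a nonzero $x$ such that
$R[x^{-1}]$ is smooth and all the arcs of $\Spec R[x^{-1}]$ lift to $X$. An
element of the kernel vanishes on these arcs, so it is zero in $(JR)[x^{-1}]$.
\end{proof}

\begin{example}\label{cone}
Let $R=\bC[x,y,z]/(xy-z^2)$. Theorem \ref{crit} applies to the graph with the
single edge $xy$. So $z$ is not a zero divisor and $JR$ is a domain.
\end{example}

\subsection{The orthogonal case}
The algebra $L_1(\mso_N)$ is the even part of the algebra of fermions
$\psi_1,\dots,\psi_N$ with $\psi_a(z)\psi_b(w)\sim\de_{a\bar b}/(z-w)$. The
positive root vectors are $x_{ab}=\psi_a\psi_b$. We use the weights
\[
\om(x_{ab})=ab+N(|a|+|b|),\qquad |a|=\min(a,\bar a).
\]

\begin{lem}\label{sorel}
Each edge of $\Gamma_N$ is the initial form of a relation in $R_W$. For odd $N$
one also has $x_{no}^2x_{jo}=0$ in $R_W$ for all $j\le n$.
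\end{lem}
\begin{proof}
Consider two roots that are not compatible. Assume first that no index of one
root is conjugate to an index of the other. If the roots share an index, then the
product vanishes. Otherwise the product is equal up to sign to the product of the
two nested roots with the same four indices, which has smaller weight.

Now assume that one root contains $c$ and the other contains $\bar c$, where
$c\le\bar c$. The roots $(j,\bar c)$ and $(c,k)$ are always nested. Hence our
pair is $(j,c)$, $(i,\bar c)$ with $j\le i$ and $i+1<c$. For $i<c\le\bar c$ the
Wick theorem gives
\[
(x_{jc})_{(-1)}x_{i\bar c}+(x_{ic})_{(-1)}x_{j\bar c}
=-\pa\psi_j\,\psi_i-\pa\psi_i\,\psi_j,
\]
which does not depend on $c$. We subtract the same expression with $c=i+1$ and
get a relation in $R_W$. The monomial $x_{ic}x_{j\bar c}$ is equal to
$x_{jc}x_{i\bar c}$ or has smaller weight, and $\om(x_{jc}x_{i\bar c})$ strictly
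increases with $c$. So the initial form is a nonzero multiple of
$x_{jc}x_{i\bar c}$.

Finally, $x_{no}^2x_{jo}$ is the class of $\pm\psi_j\psi_o\psi_n\pa\psi_n$. This
vector is zero for $j=n$, and for $j<n$ it is equal to
$\pm(x_{jn})_{(-1)}\pa x_{no}\in C_2(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmSO}]
By \eqref{known} and Proposition \ref{sosum} it suffices to show that
$\ch JR_W\le Z_{G_N}$. For even $N$ this follows from Lemma \ref{sorel},
\eqref{semi} and \eqref{graph}.

For odd $N$ let $M$ be generated by the quadratic and cubic monomials of Lemma
\ref{sorel}. As in \cite{FS}, we filter the dual of $J(S/M)$ by the subspaces
$F_m$ of polynomials that vanish when $m+1$ disjoint pairs of variables of color
$x$ coincide. We identify the variables in $m$ such pairs and give the resulting
variables the color $y$. This embeds $F_m/F_{m-1}$ into a space of polynomials
symmetric in each color. It remains to check that the image vanishes to order at
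least $G_{uv}$ where two variables of colors $u$ and $v$ meet.

For the edges of $\Gamma_N$ this is clear. For the colors $x,x$ it follows from
the definition of $F_m$ and the symmetry. A symmetric polynomial in three
variables that vanishes on the main diagonal vanishes there to order two. This
gives order two for $x,y$, and hence order four for $y,y$. A color adjacent to
$x$ gives order two with $y$, and the cubic monomials give order one for $y$ and
$(j,o)$.
\end{proof}

\subsection{The symplectic case}
The algebra $L_{-1/2}(\msp_6)$ is the even part of the system of bosons
$\be_i,\ga_i$, $i=1,2,3$, of degree $1/2$. The algebra $\fn$ is spanned by
$\be_1\ga_2$ and by the eight elements
\begin{equation}\label{eight}
x=\be_1^2,\ \ y=\be_2^2,\ \ z=\be_1\be_2,\ \ r=\be_3^2,\ \
a_i=\be_i\ga_3,\ \ p_i=\be_i\be_3\ \ (i=1,2).
\end{equation}
As observed in \cite{LM2}, an important role is played by the vector
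\[
h=(a_1)_{(-1)}p_2-(a_2)_{(-1)}p_1=\pm(\be_1\pa\be_2-\be_2\pa\be_1)\in W.
\]

\begin{lem}\label{spup}
One has $\ch JR_W\le Z_{\Gamma_{sp}}/(q)_\infty$.
\end{lem}
\begin{proof}
We add the class of $h$ to the generators of $R_W$. The following relations hold:
\begin{gather*}
xy=z^2,\quad xr=p_1^2,\quad yr=p_2^2,\quad zr=p_1p_2,\quad xp_2=zp_1,\quad yp_1=zp_2,\\
xa_2=za_1,\quad ya_1=za_2,\quad a_1p_2=a_2p_1+h.
\end{gather*}
We give weight $2$ to $x,y,r$, weight $1$ to $a_1$ and weight $0$ to the other
generators. Then the initial forms are the monomials \eqref{spedges}. Next, write
an element from \eqref{eight} as $\be_i\xi$, where $i\le2$ if $\xi=\ga_3$. Then
\[
\pm(\be_i\xi)_{(-1)}h=(\be_i\be_1)_{(-1)}\pa(\be_2\xi)-(\be_i\be_2)_{(-1)}\pa(\be_1\xi)\in C_2(W).
\]
So in $R_W$ the class $h$ annihilates the elements \eqref{eight}, and hence
$h^2=0$. We apply \eqref{semi} and \eqref{graph}; the generator $\be_1\ga_2$
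contributes $1/(q)_\infty$.
\end{proof}

The algebra $\widehat S$ below and its analysis by the functional model are due
to Li and Milas \cite{LM2}. We give a proof in the form that we need.

\begin{lem}\label{splow}
One has $\ch W\ge Z_{\Gamma_{sp}}/(q)_\infty$.
\end{lem}
\begin{proof}
We filter $W$ by the degree in the bosons. The associated graded space is a
differential subalgebra of $J\bC[\be_i,\ga_i]$. It contains $\be_1\ga_2$ and the
differential algebra $\widehat S$ generated by \eqref{eight} and $h$. The
derivatives of $\be_1\ga_2$ are algebraically independent over $\widehat S$, so
we have to prove $\ch\widehat S\ge Z_{\Gamma_{sp}}$.

Let $T\subset J\bC[\be,\ga_3,\be_3]$ be the differential algebra generated by
$\be^2$, $\be_3^2$, $\be\ga_3$ and $\be\be_3$. By Example \ref{cone} and Lemma
\ref{dom} it is the arc algebra of the product of a quadratic cone and a line.
Hence
\[
\ch T=\sum_{s,m,k,l}\frac{q^{s+m+k+l+sm}}{(q)_s(q)_m(q)_k(q)_l},
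\]
and the degree of a summand in $\be$ is $2s+k+l$. Let $\Lambda_n$ be the ring of
symmetric polynomials in $n$ variables, viewed as the functions on monic
polynomials of degree $n$. We fix the degrees $n,k,e$ in $\be,\ga_3,\be_3$. The
annihilator of this component of $T$ is the ideal
$\mathfrak a\subset\Lambda_n\otimes\Lambda_k\otimes\Lambda_e$ of the set of
triples
\begin{equation}\label{triples}
(A^2CD,\ C,\ B^2D),\qquad A,B,C,D\text{ monic}.
\end{equation}

Now consider the component of $\widehat S$ of total degree $n$ in $\be_1,\be_2$
and of degrees $k,e$ in $\ga_3,\be_3$. Its annihilator lies in
$E_n\otimes\Lambda_k\otimes\Lambda_e$, where
$E_n=\bigoplus_j\Lambda_j\otimes\Lambda_{n-j}$ is a free $\Lambda_n$-module of
graded rank $H_n(1,1)$. The fiber of $E_n$ at $A^2CD$ is the ring of functions on
the scheme of factorizations of this polynomial into two monic factors. For a
general triple \eqref{triples} this scheme is a product over the roots. A simple
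root contributes two reduced points, and a double root contributes two reduced
points and one double point. The corresponding linear forms are the pairings with
$a_1,a_2$ at a root of $C$, with $p_1,p_2$ at a root of $D$, and with $x,y,z,h$
at a root of $A$; at the roots of $B$ one inserts $r$. Hence an element of the
annihilator of $\widehat S$ vanishes in all these fibers. So its coordinates in a
basis of $E_n$ belong to $\mathfrak a$. We conclude that the character of our
component of $\widehat S$ is at least $H_n(1,1)$ times that of $T$, and Lemma
\ref{spsum} completes the proof.
\end{proof}

Since $\ch W\le\ch JR_W$, Lemmas \ref{spup} and \ref{splow} prove Theorem
\ref{thmSP}.

\section{Geometry}\label{geom}
From now on $\g$ is of type $F_4$, $L=L_{-5/2}(\g)$ and $W=W_{-5/2}(\g)$. Let
$X\subset\g^*$ be the closure of the minimal nilpotent orbit and let $Y$ be the
closure of its image in $\fn^*$. The quadrics vanishing on $X$ form the sum of
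the trivial module and an irreducible module of dimension $324$. We use the
following results of Arakawa and Moreau.
\begin{itemize}
\item The map $ab\mapsto\frac12(a(-1)b(-1)+b(-1)a(-1))\vac\in L$ kills the module
of dimension $324$, and the associated variety of $L$ is $X$ \cite{AM1}.
\item Since $X$ has finitely many symplectic leaves, the canonical map
$(J\bC[X])_{\rm red}\to(\gr L)_{\rm red}$ is an isomorphism
\cite[Theorem 9.2]{AM2}.
\end{itemize}

\subsection{The equations}
Let $\ve,\eta_1,\eta_2,\eta_3$ be the standard orthonormal basis, in this order,
and let $\sigma=\eta_1+\eta_2+\eta_3$. We denote the positive root vectors as
follows ($i=1,2,3$):
\begin{gather*}
v_i:\ \ve+\eta_i,\qquad v_0:\ \ve,\qquad w_i:\ \ve-\eta_i,\qquad
b_i:\ \sigma-\eta_i,\qquad c_i:\ \eta_i,\\
\al:\ \tfrac{\ve+\sigma}2,\qquad \be_i:\ \tfrac{\ve+\sigma}2-\eta_i,\qquad
\ga_i:\ \tfrac{\ve-\sigma}2+\eta_i,\qquad \de:\ \tfrac{\ve-\sigma}2,\\
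d_0:\ \eta_1-\eta_2,\qquad d_1:\ \eta_1-\eta_3,\qquad d_2:\ \eta_2-\eta_3.
\end{gather*}
The highest root vector is $v_1$. The root of $\de$ is simple, and we denote by
$f$ the opposite root vector. We treat $v,w,b,c,\be,\ga$ as vectors with three
components and put
\[
u=b\cdot c,\qquad u'=\be\cdot c,\qquad p=b\times\be+\al c,\qquad r=u'\be+p\times\ga.
\]

\begin{lem}\label{eqs}
For a suitable scaling of the root vectors, the following relations hold on $Y$
and in $R_W$:
\begin{gather}
\begin{gathered}\label{A}
v\cdot\be=\al v_0,\qquad v\cdot w=v_0^2,\qquad v\times\ga=\al w-v_0\be,\\
\de v=\be\times w+v_0\ga,\qquad \de v_0=\ga\cdot w,\qquad \de\al=\be\cdot\ga,
\end{gathered}\\
v\cdot b=\al^2,\qquad v\times c=\al\be-v_0b,\label{B}\\
uw=r,\label{C}\\
v_1d_2-v_2d_1=b_3w_3-\be_3^2.\label{D}
\end{gather}
\end{lem}
\begin{proof}
Consider the grading of $\g$ by the highest coroot. Then
$\g_0=\msp_6\oplus\bC$, and $\g_1$ is the fourteen-dimensional third fundamental
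module. The set $X\cap\{v_1\ne0\}$ is the orbit of the linear form dual to $v_1$
under the dilations and $\exp(\g_1\oplus\g_2)$. Expanding the exponential, one
sees that $v_1$ and the root vectors of $\g_1$ are algebraically independent on
$X$, and that $v_1a=\mu(a)$ on $X$ for $a\in\msp_6$. Here
$\mu:\msp_6\to S^2\g_1$ is a nonzero equivariant map. Its image is the space of
equations of the Lagrangian Grassmannian. In the Pl\"ucker coordinates
$(t,P,P',t')$, where $P,P'$ are symmetric matrices, these equations include the
entries of $\operatorname{adj}P-tP'$ and the off-diagonal entries of $PP'$ (see
\cite{IR}). Comparing the weights, we may take $t=v_2$, $t'=d_0$ and
\[
P=\begin{pmatrix}v_3&v_0&\al\\ v_0&w_3&\be_3\\ \al&\be_3&b_3\end{pmatrix},\qquad
P'=\begin{pmatrix}-d_1&-c_1&\ga_1\\ -c_1&-b_2&\be_2\\ \ga_1&\be_2&-w_2\end{pmatrix}.
\]
After rescaling the root vectors of $\msp_6$ we get
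\[
\operatorname{adj}P-v_2P'=v_1\begin{pmatrix}d_2&c_2&-\ga_2\\ c_2&-b_1&\be_1\\ -\ga_2&\be_1&-w_1\end{pmatrix},
\quad
PP'=v_1\begin{pmatrix}*&-c_3&\ga_3\\ *&*&\de\\ *&-f&*\end{pmatrix},
\]
where the entries marked by $*$ are not used. These are the three relations for
$v\cdot\be$, $v\cdot w$, $v\cdot b$, the last two components of the relations for
$v\times\ga$ and $v\times c$, the first component of the relation for $\de v$,
relation \eqref{D}, and $fv_1=p_1$.

The vectors $\al w-v_0\be$ and $\al\be-v_0b$ are orthogonal to $v$, which gives
the missing components for $v\times\ga$ and $v\times c$. It follows that
$\be\times w+v_0\ga$ and $p$ have zero vector product with $v$. So they are equal
to $\de v$ and $fv$. Taking the scalar products with $w,\be$ and with $b,\be$
respectively, we obtain the rest of \eqref{A} and
\begin{equation}\label{f}
fv=p,\qquad f\al=u,\qquad fv_0=u'.
\end{equation}
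All these quadrics have nonzero weight, so their symmetrizations vanish in $L$.
In particular, \eqref{A}, \eqref{B} and \eqref{D} hold in $R_W$.

Let $F=v\times\ga-\al w+v_0\be$. One has the polynomial identity
\[
uw-r=(fv-p)\times\ga-(f\al-u)w+(fv_0-u')\be-fF,
\]
so \eqref{C} holds on $Y$. To lift it to $W$, we replace all the variables by
their $(-1)$-st modes. The factors in each monomial of $F$ commute, and we get
operators $\widetilde F$ with $\widetilde F\vac=0$. We apply $\ga(-1)$, $w(-1)$
and $\be(-1)$ to the symmetrizations of \eqref{f} and use
$\widetilde Ff(-1)\vac=[\widetilde F,f(-1)]\vac$. The bracket of $f$ with a
positive root vector other than $\de$ lies in $\fn$, and $\de$ does not occur in
the identity. Hence all the correction terms are monomials in the modes of $\fn$
containing a mode of degree at least two. They belong to $C_2(W)$, so \eqref{C}
holds in $R_W$.
\end{proof}

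Let $Y'\subset\bC^{21}$ be the closure of the image of $Y$ under forgetting
$d_0,d_1,d_2$. The proof shows that on $v_1\ne0$ the variety $Y'$ is the graph of
a map, given by \eqref{A} and \eqref{B}, and $Y$ is obtained by adding \eqref{D}.
In particular, $\dim Y'=13$. The equations \eqref{A}, \eqref{B} are
$SL_3$-invariant. So $SL_3$ acts on $Y'$, and the solutions with $v\ne0$ form a
smooth open subset of $Y'$, which is a homogeneous fibration over
$\bC^3\setminus\{0\}$. We also note that the ideal generated by \eqref{B}
contains
\begin{equation}\label{U}
uv-\al p\quad\text{and}\quad uv_0-\al u'.
\end{equation}
To see this, take the vector product of the second relation with $b$ and its
scalar product with $c$.

\subsection{The degeneration}
We use the following standard observation. Let $M\subset\ini I$ be a squarefree
monomial ideal. Assume that its simplicial complex is pure, that
$\dim S/M=\dim S/I$, and that the number of facets does not exceed the degree of
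$S/I$. Then $M=\ini I$.

We choose the weights
\[
\begin{array}{c|c|c|c|c}
-10&0&1&2&3\\ \hline
v_1,\be_3,\ga_2,\ga_3,\de,b_2,c_2,c_3&\al,v_0,\be_1,\be_2,\ga_1,c_1&
v_3,w_1,w_3&v_2,w_2&b_1,b_3
\end{array}
\]
The initial forms of \eqref{A}, of \eqref{B}, and of \eqref{C} together with the
first two components of $uv-\al p$ are, up to sign,
\begin{gather}
v_2\be_2,\ v_2w_2,\ \al w_1,\ \al w_2,\ v_2\ga_1,\ \be_2w_3,\ \be_1w_3,\
\be_1w_2,\ \ga_1w_1,\ \be_1\ga_1,\label{inA}\\
v_3b_3,\ v_0b_1,\ v_3c_1,\ v_0b_3,\label{inB}\\
b_1c_1w_1,\ b_1c_1w_2,\ b_1c_1w_3,\ \al\be_2b_3,\ b_1c_1v_2.\label{inC}
\end{gather}

\begin{prop}\label{GB}
The ideal $M$ generated by \eqref{inA}--\eqref{inC} is the initial ideal of $Y'$.
\end{prop}
\begin{proof}
Let $A\subset\bC^{15}$ be defined by \eqref{A}. Let us replace $v_0$ by a new
variable in $v_0\be$, in $\de v_0$ and in one factor of $v_0^2$. We get the ten
equations of the cone over the spinor tenfold, which has degree $12$ and whose
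Picard group is generated by the hyperplane class. So $A$ is irreducible, of
dimension $10$ and of degree $12$. The graph \eqref{inA} consists of the cycle
$v_2w_2\be_1\ga_1$ and the paths $v_2\be_2w_3\be_1$ and $w_2\al w_1\ga_1$. It has
twelve maximal independent sets, each with three of its eight vertices. Hence
\eqref{A} is a Gr\"obner basis (compare \cite{CI}).

The five quadrics $v\cdot b$, $v\times c+v_0b$, $b\cdot c$ define the cone over
$\mathrm{Gr}(2,5)$, of degree $5$. Their initial forms are \eqref{inB} and
$b_1c_1$. These form a pentagon, so we again have a Gr\"obner basis. The two
graphs have no common vertices. Therefore the five quadrics cut out in
$A\times\bC^6$ a reduced scheme $Y_1$ of dimension $13$, whose initial complex
$\Delta_1$ is pure with $60$ facets. Over the set $(v,v_0)\ne0$ the scheme $Y_1$
is a vector bundle of rank three. The set $v=v_0=0$ has dimension $7$ in $A$ and
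$12$ in $Y_1$. So $Y_1$ is irreducible of degree $60$.

We claim that $\deg Y'\ge62$. Consider the flat limit of $Y'$ under the scaling
$(b,c)\mapsto\tau(b,c)$, $\tau\to0$. The fiber of $Y'$ over a general point of
$A$ is the affine space $v\times c+v_0b=\al\be$, so the limit contains $Y_1$.
Next, \eqref{C} and \eqref{U} express $v,v_0,w$ as rational functions of the
other coordinates, homogeneous of degree $-1$ in $(b,c)$. By dimension, $Y'$
dominates the quadric $\de\al=\be\cdot\ga$ in $\bC^{14}$. So the limit also
contains this quadric, placed in the subspace $v=w=0$, $v_0=0$. This proves the
claim.

It remains to describe the complex of $M$. Let
$\Sigma=\{v_0,v_2,v_3,w_1,w_2,w_3\}$. A face that meets $\Sigma$ cannot contain
both $b_1$ and $c_1$. Each element of $\Sigma$ is joined with one of
$\al,\be_2,b_3$ in \eqref{inA} or \eqref{inB}. Hence the faces meeting $\Sigma$
are the same as in $\Delta_1$. Exactly $2\cdot2$ facets of $\Delta_1$ avoid
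$\Sigma$, so we get $56$ facets. The faces avoiding $\Sigma$ are restricted only
by $\be_1\ga_1$ and $\al\be_2b_3$, which gives six more facets. So the complex
has $62$ facets, each with $13$ vertices.
\end{proof}

\begin{prop}\label{ideal}
The ideal $I$ of $Y$ is generated by \eqref{A}--\eqref{D}. For
$\om(d_0)=\om(d_1)=0$ and $\om(d_2)=20$ one has $\ini I=M+(v_1d_2)$.
\end{prop}
\begin{proof}
By Proposition \ref{GB} the ideal of $Y'$ is generated by \eqref{A}--\eqref{C}.
The variable $v_1$ does not occur in the generators of $M$. So the hypersurface
\eqref{D} in $Y'\times\bC^3$ has the initial ideal $M+(v_1d_2)$, and in
particular it is reduced. It coincides with $Y$ on $v_1\ne0$. Any other component
has the form $Z\times\bC^3$, where $Z$ is a divisor in $Y'$ on which $v_1$, $v_2$
and $b_3w_3-\be_3^2$ vanish.

The conditions $v_1=v_2=0$ have codimension two on the set $v\ne0$. So $Z$ is a
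component of the set $v=0$, and hence it is $SL_3$-invariant. On $Z$ we thus have
$\al=v_0=0$ and $(b\cdot\xi)(w\cdot\xi)=(\be\cdot\xi)^2$ for all $\xi\in\bC^3$.
The sequence $v_1,\be_3$ is regular modulo $M$, so $\be\ne0$ at a general point
of $Z$. At such a point $w=\lambda\be$ and $b=\lambda^{-1}\be$. The remaining
parameters are $\lambda,\be,\ga,\de,c$, so $\dim Z\le11$. This is a
contradiction.
\end{proof}

\subsection{The arc space}
Let $R=\bC[Y]$. To obtain an edge ideal we add two generators $y_1=b_1c_1$ and
$y_2=\be_2b_3$ of degree two and weight $5/2$. Let $\widetilde I$ be the ideal of
relations among the $26$ generators. Let $\Gamma$ be the graph with the edges
\eqref{inA}, \eqref{inB}, $b_1c_1$, $\be_2b_3$, $v_1d_2$ and
\[
y_1x\ \ (x=v_0,v_2,v_3,w_1,w_2,w_3),\qquad y_2x\ \ (x=v_0,v_2,v_3,w_3,\al).
\]

\begin{lem}\label{flat}
One has $\ch JR=Z_\Gamma$, and $\be_3$ is not a zero divisor in $JR$.
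\end{lem}
\begin{proof}
The old weights are integers. So if we replace $b_1c_1$ by $y_1$, or $\be_2b_3$
by $y_2$, once in the initial monomial of a relation, then the new monomial is
still initial. Hence all the edges of $\Gamma$ belong to $\ini\widetilde I$. The
substitution $y_1=b_1c_1$, $y_2=\be_2b_3$ is a bijection between the monomials
outside the edge ideal and the monomials outside $M+(v_1d_2)$. So the edge ideal
is equal to $\ini\widetilde I$.

The only triangle of $\Gamma$ is $y_1v_2w_2$. Let
\[
\Phi=u(v\cdot w-v_0^2)-v\cdot r-\al\,p\cdot w+2\al v_0u'.
\]
Since $p\cdot r=\al(u')^2$, one has
\[
u\Phi=(uv-\al p)\cdot(uw-r)-(uv_0-\al u')^2\in I^2.
\]
The ideal $I$ is prime and $u\notin I$. Hence $\Phi$ and its partial derivatives
belong to $I$. The monomial $b_1c_1v_2w_2$ of $\Phi$ has weight $7$, and the
other monomials have weight at most $5$. Therefore
$\Phi+(y_1-b_1c_1)(v\cdot w-v_0^2)$ has the initial form $y_1v_2w_2$ and belongs
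to $\widetilde I$ together with its partial derivatives. Now Theorem \ref{crit}
applies.
\end{proof}

\begin{prop}\label{reduced}
The algebra $JR$ is a domain.
\end{prop}
\begin{proof}
The arc space of $Y$ is irreducible by Kolchin's theorem \cite{Ko}, so we have to
show that it is reduced. By Lemma \ref{flat} it suffices to do this over the set
$\be_3\ne0$. By \eqref{D} this set is covered by the charts $v_1\ne0$, $v_2\ne0$
and $w_3\ne0$. The first two are smooth.

The pairs $(w_1,d_1)$, $(w_2,d_2)$, $(\be_3,\de)$, $(\ga_1,\ga_2)$ span together
with $w_3$ a Heisenberg subalgebra of $\fn$ with center $\bC w_3$. The
corresponding group acts on $Y$, and for $w_3\ne0$ it translates these eight
coordinates arbitrarily. So the third chart is the product of $\bC^8$ and the
slice on which the eight coordinates vanish. On the slice our equations give
$\al=\be_1=\be_2=\ga_3=b_3=0$ and $v_3=v_0^2/w_3$. We put
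$b_1'=b_1-v_0c_2/w_3$ and $b_2'=b_2+v_0c_1/w_3$. The remaining equations become
the five $2\times2$ minors of the ladder
\[
\begin{pmatrix}v_0&v_1&v_2\\ c_3&b_2'&-b_1'\\ &c_1&c_2\end{pmatrix},
\]
and $d_0$ and $w_3\ne0$ are free. The ladder determinantal ring is a domain of
dimension five and degree five (see \cite{Co}). We give weight $-1$ to
$v_1,c_2,c_3$ and weight $0$ to the other entries. The initial forms of the
minors form the pentagon $v_0b_2'v_2c_1b_1'$, so they generate the initial ideal.
By Theorem \ref{crit} the element $v_1$ is not a zero divisor in the arc algebra
of the ladder. The ladder variety is smooth on $v_1\ne0$, so this arc algebra is
a domain by Lemma \ref{dom}. Hence the arc space of the third chart is reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmF}]
Lemma \ref{eqs} and Proposition \ref{ideal} give a surjection $R\to R_W$. We
obtain the maps
\[
JR\twoheadrightarrow JR_W\twoheadrightarrow\gr W\to(\gr L)_{\rm red}\simeq(J\bC[X])_{\rm red}.
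\]
Their composition is induced by the dominant morphism $X\to Y$. It is injective
by Proposition \ref{reduced} and Lemma \ref{dom}. So both surjections are
isomorphisms.
\end{proof}

\begin{rem}
We have also obtained the character formula $\ch W_{-5/2}(F_4)=Z_\Gamma$.
\end{rem}

\appendix
\section{A proof of the flatness criterion}\label{app}
We keep the notation of Section \ref{alg} and prove Theorem \ref{crit}. For an
edge $e=uv$ let $m_e=x_ux_v$, and choose a homogeneous $f_e\in I$ with the
initial form $m_e$. Each $g\in I$ can be written as $\sum h_ef_e$, where no
summand has larger weight than $g$.

Let $E$ be the free $JS$-module with the basis $\pa^r\ve_e$, $r\ge0$, where
$\ve_e$ has the degree and the weight of $m_e$. We define the $JS$-linear maps
$D,D_0:E\to JS$, commuting with $\pa$, by $D\ve_e=f_e$ and $D_0\ve_e=m_e$. Let
$K\subset\ker D_0$ be the smallest $\pa$-invariant submodule containing
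\begin{gather}
\pa^rm_e\cdot\pa^s\ve_{e'}-\pa^sm_{e'}\cdot\pa^r\ve_e\quad
\text{for all edges } e,e',\label{s1}\\
x_w\ve_{uv}-x_u\ve_{vw}\quad\text{for all edges } uv,vw,\label{s2}\\
\pa x_u\cdot\ve_{vw}+\pa x_v\cdot\ve_{uw}+\pa x_w\cdot\ve_{uv}-\pa(x_u\ve_{vw})
\quad\text{for all triangles } uvw.\label{s3}
\end{gather}

\begin{lem}\label{syz}
One has $K=\ker D_0$.
\end{lem}
\begin{proof}
Let $\varphi$ be a linear form on a component of $E$ of fixed degree and
multidegree ${\bf n}$, vanishing on $K$. We have to show that $\varphi$ factors
through $D_0$. Take variables $z_i$, of which $n_v$ have color $v$, and let
$x_{(i)}$ be the generator of the color of $z_i$. We call $ij$ a bond if the
colors of $z_i$ and $z_j$ form an edge $e$. For a bond we define a polynomial on
the hyperplane $z_i=z_j$ by
\[
g_{ij}=\varphi\Bigl(\ve_e(z_i)\prod_{k\ne i,j}x_{(k)}(z_k)\Bigr),\qquad
\ve_e(z)=e^{z\pa}\ve_e.
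\]
It suffices to find a polynomial that restricts to all the $g_{ij}$. Indeed, its
symmetrization in each color is the desired linear form on $JS$.

The collection $(g_{ij})$ has two properties.
\begin{enumerate}
\item Any two of these polynomials agree on the intersection of their
hyperplanes. For disjoint bonds this follows from \eqref{s1}. For the bonds $ij$,
$jk$ it follows from \eqref{s2}, or from the definition if $z_i$ and $z_k$ have
the same color.
\item If $ij$, $jk$, $ik$ are bonds, then on $z_i=z_j=z_k$ the sum
\[
\frac{\pa g_{jk}}{\pa z_i}+\frac{\pa g_{ik}}{\pa z_j}+\frac{\pa g_{ij}}{\pa z_k}
\]
is the derivative of the common restriction of the three polynomials along this
diagonal. This follows from \eqref{s3}.
\end{enumerate}
Both properties are preserved when we subtract the restrictions of any
polynomial. So we may assume by induction that $g_{kl}=0$ for the bonds in a set
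$B$, and consider one more bond $ij$. By (1) the polynomial $g_{ij}$ is divisible
by each of the forms $z_k-z_l$, $kl\in B$. On the hyperplane $z_i=z_j$ these
forms are pairwise nonproportional, except for $z_i-z_k$ and $z_j-z_k$ when both
$ik$ and $jk$ are in $B$. In this case (2) shows that $g_{ij}$ is divisible by
$(z_i-z_k)^2$. Thus $g_{ij}$ is the restriction of a multiple of
$\prod_{kl\in B}(z_k-z_l)$. We subtract this multiple and add $ij$ to $B$.
\end{proof}

\begin{lem}\label{lift}
The elements \eqref{s1}--\eqref{s3} are initial forms of elements of $\ker D$.
\end{lem}
\begin{proof}
For \eqref{s1} replace $m_e,m_{e'}$ by $f_e,f_{e'}$. For \eqref{s2} write
$x_wf_{uv}-x_uf_{vw}$ as $\sum h_ef_e$ with summands of weight less than
$\om(x_ux_vx_w)$. For \eqref{s3} let $\Phi$ be the element of $I$ attached to the
triangle. Each of the elements
\[
\Phi-x_uf_{vw},\quad \frac{\pa\Phi}{\pa x_u}-f_{vw},\quad
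\frac{\pa\Phi}{\pa x_v}-f_{uw},\quad \frac{\pa\Phi}{\pa x_w}-f_{uv},\quad
\frac{\pa\Phi}{\pa x_t}\ \ (t\ne u,v,w)
\]
belongs to $I$. We expand them in the $f_e$ and substitute into the identity
\[
\sum_t\pa x_t\cdot\frac{\pa\Phi}{\pa x_t}-\pa\Phi=0.
\]
These expansions contribute only terms of weight less than $\om(x_ux_vx_w)$. So
we get an element of $\ker D$ with the initial form \eqref{s3}.
\end{proof}

The initial forms of $\ker D$ span a $\pa$-invariant submodule of $\ker D_0$. By
Lemmas \ref{syz} and \ref{lift} this submodule is the whole $\ker D_0$. All the
graded components are finite-dimensional, so the images of $D$ and $D_0$ have the
same character. Hence the image of $D_0$ is the initial ideal of the image of
$D$, and \eqref{graph} gives $\ch JR=Z_\Gamma$. For an isolated vertex $v$ the
element $x_v$ is not a zero divisor modulo the initial ideal, and hence it is not
a zero divisor in $JR$. Theorem \ref{crit} is proved.

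\end{document}
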